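\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,xspace,tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\bricklay}{\textsc{Brick-Laying}\xspace}
\newcommand{\bl}{\mathrm{BL}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Optimal Online Equitable Allocation\\ with Fixed Batches or Unequal Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online allocation of indivisible resources under polymatroid constraints has an objective-free optimal algorithm: Deo-Campo Vuong proved that the greedy \bricklay rule is \emph{majorization minimax-optimal}. That theorem requires resources of equal size. It also requires an adversary who may choose the number of rounds, so it does not identify the best algorithm when resources arrive in a few batches.

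We remove each requirement. \bricklay is majorization minimax-optimal for \emph{every prescribed sequence of batch sizes}, after every round simultaneously. Separately, it is optimal for resources of \emph{arbitrary integer sizes}. Both results are exact once the population is replicated. With batches and no replication, the loss is additive and independent of the number of agents. Some such concession is necessary: with five agents and two rounds, no algorithm is majorization minimax-optimal. As an application, we find the optimal deterministic competitive ratio of $b$-matching in $h$ batches for all $b$ and $h$.

The main step is a duality argument showing that every run of \bricklay is dominated by a mixture of nested instances with the same schedule.
\end{abstract}

\section{Introduction}
An online allocator must hand out indivisible resources before learning how later resources will be constrained. When the constraints are discrete polymatroids, Deo-Campo Vuong \cite{DCV26} showed that one greedy rule, \bricklay, is minimax optimal for all Schur-monotone objectives at once. His proof turns any bad outcome for \bricklay into an equally bad outcome for any competitor. In doing so, it rearranges unit resources into a new and generally much longer sequence of rounds.

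We ask whether the greedy rule remains optimal when the rounds are fixed, or when the resources have different sizes. Three examples motivate the question.

\medskip
\noindent{\bf Matching in $h$ Batches \cite{FN25}:} Offline nodes have capacity $b$, and online nodes arrive in $h$ batches. A lower bound that uses more than $h$ rounds does not apply.

\noindent{\bf Periodic Distribution:} Known quantities are shipped on known dates through networks that are revealed on the day. Equity may matter after each delivery.

\noindent{\bf Restricted Assignment \cite{ANR95}:} Jobs of different sizes arrive one at a time, and each must be placed whole on a compatible machine.
\medskip

In all three settings we show that no competitor has a better worst case than \bricklay, provided equity is measured in a way that does not change when the population is replicated.

\subsection{Setting}
There are $n$ agents and $h$ rounds. In round $t$, an adaptive adversary reveals a normalized, monotone, submodular function $r_t:2^{[n]}\to\Z_{\ge0}$. It defines the polymatroid $P_t=\{x\in\Z_{\ge0}^n\mid x(A)\le r_t(A)\ \forall A\}$, where $x(A)=\sum_{i\in A}x(i)$. The algorithm picks a \emph{basis}, meaning a vector $x_t\in P_t$ with $x_t([n])=m_t:=r_t([n])$. The load vector after round $t$ is $\bell_t=x_1+\dots+x_t$, and the final load vector is $\bell=\bell_h$. We call $(m_1,\dots,m_h)$ the \textbf{schedule} and write $m=\sum_t m_t$.

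A basic example is a \emph{semi-matching batch}, in which each resource has a nonempty set of compatible agents. Here $r_t(A)$ counts the resources compatible with some member of $A$.

We write $\calA$ for an allocation strategy, possibly randomized, and $\calP$ for an adversary. Their play produces loads $\bell_t(\calA,\calP)$. A \emph{hindsight allocation} is any choice of bases $z_t$ of the realized polymatroids, and $H(\calA,\calP)$ is the set of resulting load vectors. For an objective $f$ and $\alpha\ge0$, the \emph{$\alpha$-regret} of $\calA$ against a class of adversaries is
\[
\sup_{\calP}\ \E\Big[\alpha\max_{v\in H(\calA,\calP)}f(v)-f(\bell(\calA,\calP))\Big].
\]
A minimization objective $g$ is handled by taking $f=-g$.

In the \textbf{sized model}, round $t$ also reveals a positive integer $w_t$, and choosing the basis $x_t$ adds $w_tx_t$ to the loads. Rank-one rounds give restricted assignment. Sizes equal $1$ unless we say otherwise.

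\subsection{Majorization Minimax-Optimality on a Schedule}
Let $T_\gamma(x)=\sum_i(x(i)-\gamma)^+$. For $x,y\in\Z_{\ge0}^n$ with equal sums, $y$ \emph{majorizes} $x$, written $x\preceq y$, if $T_\gamma(x)\le T_\gamma(y)$ for all integers $\gamma\ge0$. Equivalently, for each $k$, the $k$ largest entries of $y$ sum to at least those of $x$ \cite{MOA11}. Thus $x$ is the more equitable vector. A function $f$ is \emph{Schur-concave} if $x\preceq y$ implies $f(x)\ge f(y)$. With unit sizes, $H(\calA,\calP)$ has a most equitable member $\opt(\calA,\calP)$ (Fact~\ref{fact}).

Following \cite{BDK26a,DCV26}, a deterministic $\calA$ is \emph{majorization minimax-optimal} (MMO) if, for all $\calP$ and $\calA'$, some $\calP'$ with the same $n$ and $m$ satisfies
\begin{equation}\label{eq:mmo}
\bell(\calA,\calP)\preceq\bell(\calA',\calP')
\qquad\text{and}\qquad
\opt(\calA,\calP)\succeq\opt(\calA',\calP')
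\end{equation}
with probability $1$. One would like $\calP'$ to keep the schedule of $\calP$ as well. Theorem~\ref{thm:no} shows that no algorithm meets this demand. It can be met if $\calP'$ may scale the agents and all batches by a common factor. Let $v^{(N)}$ denote the concatenation of $N$ copies of $v$.

\begin{tcolorbox}
\begin{definition}[Schedule-MMO up to Replication]\label{def:mmo}
A deterministic strategy $\calA$ has this property if the following holds for every adversary $\calP$. Suppose $(\calA,\calP)$ has $n$ agents and schedule $(m_1,\dots,m_h)$. Then there are $N\ge1$ and an adversary $\calP'$ with $Nn$ agents and schedule $(Nm_1,\dots,Nm_h)$ such that every $\calA'$ satisfies, with probability $1$,
\[
\bell_t(\calA,\calP)^{(N)}\preceq\bell_t(\calA',\calP')\ \text{ for all }t\in[h],
\qquad
\opt(\calA,\calP)^{(N)}\succeq\opt(\calA',\calP').
\]
\end{definition}
\end{tcolorbox}

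An objective defined on vectors of every length is \emph{population-independent} if $f(v^{(N)})=f(v)$ for all $v$ and $N$. Examples are Nash social welfare, power means, egalitarian welfare, makespan, the Gini index, and all averages $\frac1n\sum_i\phi(v(i))$. Matching size and $p$-norms become population-independent after a normalization that does not affect competitive ratios.

\subsection{Brick-Laying}
In each round, \bricklay ($\bl$) picks a basis that minimizes the sum of the squared loads after the round, using any fixed rule for ties. We use the same definition in the sized model. For a single job, it picks a least loaded compatible agent. We rely on the following standard facts.

\begin{fact}[\cite{Fuj05,FM22,DCV26}]\label{fact}
Let $P$ be a discrete polymatroid with rank function $r$.
\begin{enumerate}
\item Every member of $P$ is entrywise at most some basis. For a basis $x$, the \emph{tight} sets, those with $x(A)=r(A)$, are closed under union and intersection.
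\item Let $v$ be a load vector. If the basis $x$ minimizes $\|v+x\|_2$, then $v+x\preceq v+z$ for every basis $z$.
\item With unit sizes, some member of $H(\calA,\calP)$ is majorized by all members.
\end{enumerate}
\end{fact}

\subsection{Main Results}

\begin{tcolorbox}
\begin{theorem}[Optimality on Every Schedule]\label{thm:main}
\bricklay is schedule-MMO up to replication. The adversary $\calP'$ needs only semi-matching batches.
\end{theorem}
\end{tcolorbox}

With unequal sizes there may be no most equitable hindsight allocation. Our second theorem therefore reproduces an arbitrary one.

\begin{theorem}[Optimality for Arbitrary Sizes]\label{thm:sizes}
In the sized model, fix an adversary $\calP$ on $n$ agents and a vector $v\in H(\bl,\calP)$. There are $N\ge1$ and an adversary $\calP'$ on $Nn$ agents with the following properties. It presents resources one at a time, and uses each size exactly $N$ times as often as $(\bl,\calP)$ does. For every $\calA'$, with probability $1$, we have $\bell(\bl,\calP)^{(N)}\preceq\bell(\calA',\calP')$, and $H(\calA',\calP')$ contains a permutation of $v^{(N)}$.
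\end{theorem}

\begin{corollary}[Regret]\label{cor:regret}
For every population-independent Schur-concave $f$ and every $\alpha\ge0$, \bricklay minimizes $\alpha$-regret against each of the following classes of adversaries, with $n$ unrestricted:
\begin{enumerate}
\item those with a given number of rounds;
\item those with a given per-capita schedule $(m_1/n,\dots,m_h/n)$;
\item those in the sized model whose sizes lie in a given set.
\end{enumerate}
\end{corollary}

\begin{corollary}[Batched $b$-Matching]\label{cor:match}
Let $b,h\ge1$. Write $b+1=e_1+\dots+e_h$ with nonnegative integers that differ pairwise by at most $1$. The optimal deterministic competitive ratio for the objective $\sum_i\min(b,\bell(i))$ in $h$ rounds is
\[
\rho(b,h)=1-\Big(1+\frac1b\Big)\prod_{t=1}^h\Big(1-\frac{e_t}{b+1}\Big).
\]
This holds both for semi-matching batches and for polymatroids, and \bricklay attains it.
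\end{corollary}

The next two theorems describe what happens without replication.

\begin{theorem}[Fixed Population]\label{thm:fixed}
Suppose $(\bl,\calP)$ has $n$ agents and $h$ rounds, and that all entries of $\opt(\bl,\calP)$ are at most an integer $c\ge1$. There is an adversary $\calP'$ with the same agents and schedule such that every $\calA'$ satisfies the following with probability $1$. First, $\opt(\bl,\calP)\succeq\opt(\calA',\calP')$. Second, $\bell(\calA',\calP')$ can be turned into a vector that majorizes $\bell(\bl,\calP)$ by moving
\[
O\big(hc\cdot\min\{hc,\sqrt n\}\big)
\]
units of load. The implied constant is absolute.
\end{theorem}

\begin{theorem}[No Exact Optimum on a Fixed Population]\label{thm:no}
Let $n=5$ and $m=3.3\cdot10^6$. For every deterministic $\calA$, there are a two-round adversary $\calP$ and a deterministic $\calA'$ such that no two-round adversary $\calP'$ satisfies \eqref{eq:mmo}.
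\end{theorem}

\noindent{\bf Discussion of Results:}
\begin{itemize}
\item The theorem of \cite{DCV26} keeps the population and gives up the schedule. Theorem~\ref{thm:main} keeps the schedule and scales the population, so neither statement formally contains the other. By Theorem~\ref{thm:no}, their common strengthening is false for every algorithm. Replication is also necessary in Theorem~\ref{thm:sizes} (Appendix~\ref{app:sizes}).
\item Our $\calP'$ does not depend on $\calA'$. A competitor therefore gains nothing from knowing the schedule, the objective, or $\calP'$ itself. Since Theorem~\ref{thm:main} compares all intermediate loads, it also covers inequity accumulated over time, measured against the final hindsight optimum.
\item As in \cite{DCV26}, randomized competitors face an adaptive adversary. We do not claim that sizes and schedules can be preserved together, or that the bound in Theorem~\ref{thm:fixed} is tight.
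\end{itemize}

\subsection{Related Work}
Banerjee, Deo-Campo Vuong, and Kleinberg \cite{BDK26a} introduced the majorization approach to minimax optimality, for divisible resources with one compatibility set per request. Their guarantee preserves the number of requests. The extensions to discrete polymatroids \cite{DCV26} and to continuous polymatroids \cite{BDK26b} do not, and \cite[Section 1.3]{BDK26b} points out this loss. Theorem~\ref{thm:no} shows that it is unavoidable, and its proof covers divisible resources too. The adversary that discards the least loaded agents, used in Lemma~\ref{lem:force}, is the nested response of \cite{BDK26a,DCV26}. The idea goes back to \cite{ANR95,KP00}.

Kalyanasundaram and Pruhs \cite{KP00} found the optimal deterministic ratio $1-(1+1/b)^{-b}$ for $b$-matching. Feng and Niazadeh \cite{FN25} found the optimal ratio $1-(1-1/h)^h$ for fractional matching in $h$ batches, even with vertex weights. Corollary~\ref{cor:match} gives the first value when $h\ge b+1$ and the second as $b\to\infty$. Like \cite{FN25}, we use round-dependent prices defined by a backward recursion. Ours must work for all convex objectives and for integral loads. The chain of tight sets in Lemma~\ref{lem:chain} is a standard tool; compare the canonical chain of Frank and Murota \cite{FM22}.

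For jobs of different sizes, greedy has been analyzed one objective at a time, including makespan \cite{ANR95}, $p$-norms and latency \cite{AAG95,Car08,CFK11}, and a Nash welfare objective \cite{BMMV20}. In particular, \cite{Car08,BMMV20} prove matching lower bounds for deterministic algorithms in their models. The telescoping sum and the tournament adversary behind Theorem~\ref{thm:sizes} are modeled on this literature. What is new there is one comparison that holds for all Schur-monotone objectives and all sets of sizes.

\section{Proof Overview and an Illustrative Example}\label{sec:overview}
With unlimited rounds, one nested instance can stop at every load level that matters. With $h$ rounds it has only $h$ stops, while different agents in a run of \bricklay may stop at different levels. We therefore run several nested instances side by side.

\begin{definition}[Staircase]
Fix $h,c\ge1$. A \emph{step} is a pair of integers $(o,d)$ with $1\le o\le c$ and $0\le d\le o+1$. Its \emph{rate} is $q=d/(o+1)$. A \emph{staircase} is a sequence of $h$ steps $(o_t,d_t)$. Starting from $a_0=0$ and $s_0=1$, put
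\[
a_t=a_{t-1}+d_t,\qquad k_t=q_ts_{t-1},\qquad s_t=s_{t-1}-k_t .
\]
\end{definition}

Picture a unit mass of agents. Before round $t$, a mass $s_{t-1}$ is \emph{active} and has load $a_{t-1}$. These agents share resources of total mass
\begin{equation}\label{eq:mass}
k_to_t=s_{t-1}d_t-k_t .
\end{equation}
An even split raises all of them to $a_t$, except for a mass $k_t$ that stops at $a_t-1$. Those agents \emph{retire} and get nothing more. In hindsight, they could have taken the whole batch, $o_t$ each.

Lemma~\ref{lem:worst} shows that a mixture of staircases matches the schedule and hindsight loads of any run of \bricklay, and has less equitable online loads. By linear programming duality, it suffices to beat the run on one convex score at a time. The best staircase for a score is given by a dynamic program, and its value function serves as a potential for the run. Lemma~\ref{lem:force} then shows that a staircase can be forced on any algorithm.

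\subsection{Keeping the Schedule: a Semi-Matching Example}
Take six agents. Round $1$ has seven resources compatible with everyone and five compatible with $\{5,6\}$. Up to symmetry, \bricklay chooses $(1,2,2,2,2,3)$. Round $2$ has six private resources for each of the agents $2,3,4,6$. The final loads are $(1,8,8,8,2,9)$, whereas everyone could have had $6$.

Relabeling agents does not force this outcome on a competitor. If she opens with $(1,1,2,2,3,3)$, the two neglected agents end with loads $1$ and $3$.

Instead, replicate seven times and form six groups of seven agents. Four groups follow the staircase $((6,2),(6,7))$, and two follow $((6,3),(6,7))$. The schedule is $(84,168)=7\cdot(12,24)$, and all hindsight loads are $6$. The final loads $1,2,8,9$ have multiplicities $8,6,20,8$. In seven copies of the original run, the multiplicities are $7,7,21,7$. The new vector arises by moving a unit from a load of $2$ to a load of $8$, so it is less equitable, as required.

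\section{Optimality on Every Schedule: Formal Proofs}
The first lemma is all that we need from the greedy rule. We state it with sizes for later use. Let $\chi_i$ be the $i$th unit vector.

\begin{lemma}[Tight Chain]\label{lem:chain}
Suppose \bricklay picks the basis $x$ in a round with size $w$, and let $y$ be the resulting load vector.
\begin{enumerate}
\item The smallest tight set $C(i)$ containing $i$ satisfies $y(j)\le y(i)+w$ for all $j\in C(i)$.
\item There are integers $\beta(i)\ge w$ with $y(i)\le\beta(i)\le y(i)+w$ such that, for every basis $z$ and every nondecreasing function $p$,
\[
\sum_i p(\beta(i))\,x(i)\le\sum_i p(\beta(i))\,z(i).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\in C(i)\setminus\{i\}$. Then $x(j)\ge1$, since otherwise $C(i)\setminus\{j\}$ would be tight by monotonicity. Every tight set containing $i$ contains $j$, so $x+\chi_i-\chi_j$ is a basis. It does not lower the sum of squares, which gives $y(j)\le y(i)+w$.

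Let $Q_k$ be the union of the sets $C(i)$ with $y(i)\le k-w$. These sets form an increasing chain of tight sets, and $Q_k=\emptyset$ for $k<w$. Members of $Q_k$ have load at most $k$, and $i\in Q_{y(i)+w}$. So $\beta(i)=\min\{k\mid i\in Q_k\}$ lies in the stated range. Now
\[
p(\beta(i))=p(w)+\sum_{k\ge w}\big(p(k+1)-p(k)\big)\ind{i\notin Q_k}.
\]
The inequality follows because $x([n])=z([n])$ and $x(Q_k)=r(Q_k)\ge z(Q_k)$.
\end{proof}

The next lemma analyzes one stage of the dynamic program. Think of $V$ and $F$ as the adversary's values for an active and a retired agent, as functions of the load. Think of $G(o)$ as the cost of retiring an agent with hindsight load $o$. A function on $\Z$ is convex if its increments are nondecreasing.

\begin{lemma}[Monotone Prices]\label{lem:price}
Let $V,F:\Z\to\R$ be convex, let $G:[c]\to\R$ be arbitrary, and define
\begin{equation}\label{eq:bellman}
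U(a)=\max_{\text{steps }(o,d)}\Big\{(1-q)V(a+d)+q\big(F(a+d-1)-G(o)\big)\Big\}.
\end{equation}
Then $U$ is convex. Moreover, there is a nondecreasing $p:\Z_{\ge1}\to\R$ such that, for all integers $0\le a\le y$, all positive $\beta\in\{y,y+1\}$, and all $o\in[c]$,
\begin{align}
V(y)-U(a)&\le p(\beta)(y-a),\label{eq:pa}\\
F(y)-F(a)&\le p(\beta)(y-a),\label{eq:pb}\\
F(y)-G(o)-U(a)&\le p(\beta)(y-a-o).\label{eq:pc}
\end{align}
\end{lemma}
\begin{proof}
$U$ is a maximum of convex functions, so it is convex. A step with $d=0$ gives $U\ge V$. Define
\[
p(\beta)=\max\Big\{F(\beta)-F(\beta-1),\ \max_{0\le u<v\le\beta}\frac{V(v)-U(u)}{v-u}\Big\}.
\]
This function is nondecreasing and satisfies \eqref{eq:pa} and \eqref{eq:pb}.

To prove \eqref{eq:pc}, fix $a,y,\beta,o$ and put $R(u)=F(u+o)-G(o)$. The step $(o,o+1)$ gives $U\ge R$. More generally, the steps $(o,d)$ give the following \emph{chord property}. For each integer $v$, at the integers of $[v-1-o,v]$, the function $U$ lies on or above the segment joining
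\[
\big(v-1-o,\ R(v-1-o)\big)\quad\text{and}\quad\big(v,\ V(v)\big).
\]

If $y\ge a+o$, then $U\ge R$ bounds the left side of \eqref{eq:pc} by $F(y)-F(a+o)$, and \eqref{eq:pb} finishes the proof. So assume $y-o<a$. Let $\Lambda$ be the affine function through $(y-o,R(y-o))$ and $(a,U(a))$, and let $\theta$ be its slope. Then \eqref{eq:pc} is equivalent to $p(\beta)\le\theta$.

Write $\wt U,\wt V,\wt R$ for $U-\Lambda,V-\Lambda,R-\Lambda$. Convexity and the chord property are unaffected. We have $\wt R(y-o)=0$ and $\wt R(a)\le\wt U(a)=0$. Convexity of $\wt R$ gives
\[
\wt R(y-o+1)\le0\qquad\text{and}\qquad \wt R(u)\ge0\ \text{ for all }u\le y-o.
\]
The first inequality says $F(y+1)-F(y)\le\theta$, so $F(\beta)-F(\beta-1)\le\theta$.

It remains to show that $\wt V(v)\le\wt U(u)$ whenever $u<v\le y+1$. Suppose instead that $\wt U(u)<\wt V(v)$. Put $v^-=v-1-o$. Then $v^-\le y-o<a$, so $\wt R(v^-)\ge0$. We claim that $\wt V(v)\le0$.
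\begin{itemize}
\item Suppose $v\le a$. Since $\wt U(u)<\wt V(v)\le\wt U(v)$, the convex function $\wt U$ increases from $v$ onward. Hence $\wt V(v)\le\wt U(v)\le\wt U(a)=0$.
\item Suppose $v>a$. Then $a$ lies strictly between $v^-$ and $v$. By the chord property, $0=\wt U(a)$ is at least a combination of $\wt R(v^-)$ and $\wt V(v)$ with positive weights. Hence $\wt V(v)\le0$.
\end{itemize}
If $u\le v^-$, we now get $\wt U(u)\ge\wt R(u)\ge0\ge\wt V(v)$. If $v^-<u<v$, the chord property gives $\wt U(u)\ge\min\{\wt R(v^-),\wt V(v)\}=\wt V(v)$. Both conclusions contradict our supposition.
\end{proof}

\subsection{Staircases are Worst-Case}
We describe both a staircase and a run by a random agent. The agent has loads $Y_0=0,Y_1,\dots,Y_h$, a retirement time $\tau\in[h]\cup\{\infty\}$, and a hindsight load $O$.

\emph{For a staircase}, let $\Pr[\tau=t]=k_t$ and $\Pr[\tau=\infty]=s_h$. Put $O=o_\tau$, with $o_\infty=0$. Put $Y_t=a_t$ if $t<\tau$, and $Y_t=a_\tau-1$ otherwise. The increment $Y_t-Y_{t-1}$ vanishes when $\tau<t$, and by \eqref{eq:mass} it has mean $k_to_t$. In particular, $\E Y_h=\E O$.

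Fix an integer $\gamma\ge0$. If $a_t\le\gamma$, then $\E(Y_t-\gamma)^+=0$. Otherwise, let $j$ be the largest index in $\{0,\dots,t\}$ with $a_j\le\gamma+1$. Then $Y_t>\gamma$ exactly when $\tau>j$, and so
\begin{equation}\label{eq:tail}
\E(Y_t-\gamma)^+=s_j(a_j-\gamma)+\sum_{l=j+1}^t k_lo_l .
\end{equation}

\emph{For a run} $(\bl,\calP)$, fix hindsight bases with $\sum_tz_t=\opt(\bl,\calP)$, and let $c\ge1$ bound the entries of this vector. Draw $i\in[n]$ uniformly, and put $Y_t=\bell_t(i)$ and $O=\sum_tz_t(i)$. If $O=0$, put $\tau=\infty$. Otherwise, draw $\tau=t$ with probability $z_t(i)/O$. Thus the agent collects its entire hindsight load in one random round, and
\begin{equation}\label{eq:unbiased}
\E\big[O\,\ind{\tau=t}\mid i\big]=z_t(i),\qquad \E\big[O\,\ind{\tau=t}\big]=m_t/n .
\end{equation}

\begin{lemma}[Staircases are Worst-Case]\label{lem:worst}
For every run of \bricklay, there is a distribution $\lambda$ on staircases, with rational probabilities, such that:
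\begin{enumerate}
\item $(\tau,O)$ has the same law under the mixture $\lambda$ as under the run;
\item $\E_\lambda(Y_t-\gamma)^+\ge T_\gamma(\bell_t)/n$ for all $t\in[h]$ and all integers $\gamma\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many staircases, and only thresholds $\gamma\le m$ matter. The conditions therefore form a finite rational linear system in $\lambda$, which has a rational solution if it is feasible. Suppose it is infeasible. Farkas' lemma gives functions $G_t:[c]\to\R$ and nonnegative combinations $f_t$ of the functions $(\,\cdot-\gamma)^+$ such that the \emph{score}
\[
\E\Big[\sum_{t=1}^h f_t(Y_t)-G_\tau(O)\Big],\qquad\text{where }G_\infty=0,
\]
is strictly larger for the run than for every staircase. We show that this is impossible.

Let $F_t=f_t+\dots+f_h$ and $F_{h+1}=U_{h+1}=0$. For $t=h,\dots,1$, let $V_t=f_t+U_{t+1}$, and obtain $U_t$ and $p_t$ by applying Lemma~\ref{lem:price} to $(V_t,F_t,G_t)$. The required convexity holds by induction. Following maximizing steps in \eqref{eq:bellman}, starting from load $0$, produces a staircase with score $U_1(0)$.

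For the random agent of the run, define
\[
Z_t=\sum_{l=1}^t f_l(Y_l)+
\begin{cases}
U_{t+1}(Y_t)&\text{if }\tau>t,\\
F_{t+1}(Y_t)-G_\tau(O)&\text{if }\tau\le t.
\end{cases}
\]
Then $Z_0=U_1(0)$, and $\E Z_h$ is the score of the run. Also,
\[
Z_t-Z_{t-1}=
\begin{cases}
V_t(Y_t)-U_t(Y_{t-1})&\text{if }\tau>t,\\
F_t(Y_t)-F_t(Y_{t-1})&\text{if }\tau<t,\\
F_t(Y_t)-G_t(O)-U_t(Y_{t-1})&\text{if }\tau=t.
\end{cases}
\]
Let $\beta_t$ be given by Lemma~\ref{lem:chain} for round $t$, with $w=1$. In the three cases, \eqref{eq:pa}, \eqref{eq:pb} and \eqref{eq:pc} respectively give
\[
Z_t-Z_{t-1}\le p_t(\beta_t(i))\big(x_t(i)-O\,\ind{\tau=t}\big).
\]
By \eqref{eq:unbiased} and Lemma~\ref{lem:chain},
\[
\E[Z_t-Z_{t-1}]\le\frac1n\sum_i p_t(\beta_t(i))\big(x_t(i)-z_t(i)\big)\le0 .
\]
So the run scores at most $U_1(0)$, a contradiction.
\end{proof}

\subsection{Forcing a Staircase}
\begin{definition}[Nested Response]
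Fix integers $\nu_0\ge\dots\ge\nu_h\ge0$ and $\sigma_1,\dots,\sigma_h\ge0$, with $\sigma_t=0$ whenever $\nu_{t-1}=0$. Start with a group $A_0$ of $\nu_0$ agents. In round $t$, present $\sigma_t$ resources compatible with exactly $A_{t-1}$. After the round, let $A_t$ consist of the $\nu_t$ most loaded members of $A_{t-1}$. The other members of $A_{t-1}$ retire.
\end{definition}

\begin{lemma}[Staircases vs.\ Alternatives]\label{lem:force}
Fix a staircase and a nested response, and put
\[
D=\sum_{t=1}^h\big(\nu_{t-1}d_t-(\nu_{t-1}-\nu_t)-\sigma_t\big)^+ .
\]
Even if additional resources are presented, the loads $\bell'_t$ of any algorithm satisfy, for all $0\le j\le t\le h$ and all $\gamma$,
\[
\sum_{i\in A_0}(\bell'_t(i)-\gamma)^+\ \ge\ \nu_j(a_j-\gamma)+\sum_{l=j+1}^t\sigma_l-D .
\]
\end{lemma}
\begin{proof}
Let $D_t$ be the sum of the first $t$ terms of $D$. We show by induction that $\bell'_t(A_t)\ge\nu_ta_t-D_t$. This is clear for $t=0$. The hypothesis for $t-1$ gives
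\[
\bell'_t(A_{t-1})\ge\nu_{t-1}a_{t-1}-D_{t-1}+\sigma_t\ge\nu_ta_t+(\nu_{t-1}-\nu_t)(a_t-1)-D_t .
\]
If every agent retiring in round $t$ has load at most $a_t-1$, subtracting their loads proves the claim. Otherwise every member of $A_t$ has load at least $a_t$, which also proves it.

All resources of the nested response after round $j$ go to members of $A_j$. Hence $\bell'_t(A_j)\ge\nu_ja_j-D+\sum_{l=j+1}^t\sigma_l$. The left side in the lemma is at least $\bell'_t(A_j)-\gamma\nu_j$.
\end{proof}

\subsection{Majorization Minimax-Optimality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ from Lemma~\ref{lem:worst}. Choose $N$ so that $Nn\lambda(S)s_t$ is an integer for every staircase $S$ and every $0\le t\le h$. Partition $Nn$ agents into one group of size $M=Nn\lambda(S)$ for each $S$. The adversary $\calP'$ plays nested responses on all groups in parallel, with $\nu_t=Ms_t$ and $\sigma_t=Mk_to_t$.

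\emph{Schedule.} Round $t$ has $Nn\,\E_\lambda[O\,\ind{\tau=t}]$ resources. This equals $Nm_t$ by Lemma~\ref{lem:worst} and \eqref{eq:unbiased}.

\emph{Hindsight.} In each group, give $o_t$ resources of round $t$ to each agent that retires in round $t$. This is a hindsight allocation, and its loads are distributed as $O$. It is therefore a permutation of $\opt(\bl,\calP)^{(N)}$, and it majorizes $\opt(\calA',\calP')$.

\emph{Online loads.} By \eqref{eq:mass}, every group has $D=0$. Lemma~\ref{lem:force} and \eqref{eq:tail} show that the group of $S$ contributes at least $M\,\E_S(Y_t-\gamma)^+$ to $T_\gamma(\bell_t(\calA',\calP'))$. Summing over groups,
\[
T_\gamma(\bell_t(\calA',\calP'))\ge Nn\,\E_\lambda(Y_t-\gamma)^+\ge T_\gamma\big(\bell_t(\bl,\calP)^{(N)}\big).
\]
The two vectors have the same sum, so the first majorizes the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regret}]
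Take $\calP$ in the class, and let $v$ maximize $f$ on $H(\bl,\calP)$. Theorem~\ref{thm:main}, or Theorem~\ref{thm:sizes} for the third class, gives an adversary $\calP'$ in the same class. Against every $\calA'$, its best hindsight value is at least $f(v^{(N)})=f(v)$. Its online value is at most $f(\bell(\bl,\calP)^{(N)})=f(\bell(\bl,\calP))$. Take expectations and then the supremum over $\calP$.
\end{proof}

\appendix

\section{Resources of Arbitrary Size}\label{app:sizes}
\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Write $v=\sum_tw_tz_t$ with hindsight bases $z_t$. The \emph{bundle} $B_i$ of agent $i$ is the multiset with $z_t(i)$ copies of $w_t$ for each $t$. Let $\bell=\bell(\bl,\calP)$ and $L=\max_i\bell(i)$.

A \emph{plan} acts on a set of agents with a common load $a$, and makes each of them the hindsight owner of one bundle. Plans are built recursively from two operations, where $B=\{\omega_1,\dots,\omega_k\}$ is one of the bundles $B_i$.
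\begin{itemize}
\item \emph{Stop with $B$.} Present a private copy of $B$ to each agent, who owns it. This plan has depth $0$.
\item \emph{Split with $B$.} Divide the agents into cells of size $k+1$. In each cell, present $\omega_1,\dots,\omega_k$ in turn, each compatible with the members who have not yet received one of these $k$ resources. One member receives nothing and is compatible with all of them. It retires with load $a$ and owns them. For each $j$, the recipients of $\omega_j$ across all cells have load $a+\omega_j$, and they continue with a plan of smaller depth.
\end{itemize}
If the number of agents is suitably divisible, a plan produces a fixed rational distribution of pairs (final load $Y$, owned bundle $B$), whatever the algorithm does.

We seek a rational mixture of plans of depth at most $L$, started at load $0$, with two properties. The bundle $B$ should have the law of $B_i$ for uniform $i$. Also, we need $\E(\gamma-Y)^+\ge\frac1n\sum_i(\gamma-\bell(i))^+$ for $0\le\gamma\le L$.

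Such a mixture proves the theorem. Run its plans on disjoint groups with $Nn$ agents in total, for a suitable $N$. The first property gives the claims on sizes and hindsight, and shows that the total load is $N\bell([n])$. Since $(y-\gamma)^+=y-\gamma+(\gamma-y)^+$, the second gives $T_\gamma(\bell(\calA',\calP'))\ge NT_\gamma(\bell)$ for $\gamma\le L$. For larger $\gamma$ the right side is $0$.

There are finitely many plans of depth at most $L$. By Farkas' lemma, it suffices to prove the following. For every convex $F$ that vanishes on $[L,\infty)$ and every real function $G$ on bundles, some such plan has
\begin{equation}\label{eq:goal}
\E[F(Y)-G(B)]\ge\frac1n\sum_i\big(F(\bell(i))-G(B_i)\big).
\end{equation}
Let $V_d(a)$ be the largest value of the left side over plans of depth at most $d$ started at load $a$. Changing $a$ only translates $Y$, so $V_d$ is convex. We have
\[
V_{d+1}(a)=\max\Big\{V_0(a),\ \max_B\frac{F(a)-G(B)+\sum_{\omega\in B}V_d(a+\omega)}{|B|+1}\Big\}.
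\]
For $a\ge L$, every $V_d(a)$ equals $-\min G$. Sizes are at least $1$, so induction on $d$ gives $V_{d+1}(a)=V_d(a)$ for $a\ge L-d$. Thus $V=V_L$ satisfies, for all $a\ge0$ and all $B$,
\begin{equation}\label{eq:smooth}
\sum_{\omega\in B}\big(V(a+\omega)-V(a)\big)\le V(a)-F(a)+G(B).
\end{equation}
Apply Lemma~\ref{lem:chain} to round $t$ with $p(\beta)=V(\beta)-V(\beta-w_t)$. By convexity and $\bell_t(i)\le\beta(i)\le\bell(i)+w_t$,
\begin{align*}
\sum_i\big(V(\bell_t(i))-V(\bell_{t-1}(i))\big)
&\le\sum_ip(\beta(i))x_t(i)\le\sum_ip(\beta(i))z_t(i)\\
&\le\sum_iz_t(i)\big(V(\bell(i)+w_t)-V(\bell(i))\big).
\end{align*}
Summing over $t$ and applying \eqref{eq:smooth} with $a=\bell(i)$ and $B=B_i$ yields
\[
\sum_iV(\bell(i))-nV(0)\le\sum_i\big(V(\bell(i))-F(\bell(i))+G(B_i)\big).
\]
This is \eqref{eq:goal} for the plan attaining $V(0)$.
\end{proof}

\noindent{\bf Replication is necessary.} Take two agents. Present shared resources of sizes $1,1,2$, and then private resources of sizes $1,1,2$ for the heavier agent. \bricklay ends with loads $1$ and $7$, although $(4,4)$ is feasible.

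Consider the following competitor for sizes in $\{1,2\}$. Once some load is at least $2$, shared resources go to the lighter agent. Before that they go to agent $1$, except that a resource of size $2$ goes to agent $2$ if agent $1$ already holds a shared resource. An agent who finishes below load $2$ has then lost compatible resources of total size at most $2$. So both agents reach load $2$ whenever $(4,4)$ is feasible, and Theorem~\ref{thm:sizes} fails with $N=1$.

\section{Batched $b$-Matching}
\begin{proof}[Proof of Corollary~\ref{cor:match}]
Write $\rho=\rho(b,h)$. The product $\prod_t(1-e_t/(b+1))$ is the largest of its form over at most $h$ nonnegative integers with sum $b+1$. Indeed, we may pad with zeros, and bringing two parts closer together does not decrease the product.

We have $\min(b,y)=y-(y-b)^+$, and $\E Y_h=\E O$ for both runs and staircases. By Lemma~\ref{lem:worst}, the guarantee for \bricklay follows if every staircase satisfies
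\[
X:=\E\min(b,Y_h)\ge\rho\,\E\min(b,O).
\]
If $a_h\le b$, then $X=\E O$ and we are done. Otherwise, delete the steps with $d_t=0$, and let $j\le h-1$ be the last index with $a_j\le b$. Agents active after round $j$ finish with load at least $b$. Using $q_to_t=d_t-q_t$, we get
\[
X=\sum_{t\le j}k_t(a_t-1)+bs_j,\qquad
\E\min(b,O)\le W:=\sum_{t\le j}s_{t-1}\min(bq_t,\,d_t-q_t)+bs_j .
\]
Now fix the $d_t$ and let $q_1,\dots,q_j$ vary freely in $[0,1]$. Telescoping $s_ta_t$ gives
\begin{equation}\label{eq:tel}
\sum_{t\le j}s_{t-1}(d_t-q_t)=\sum_{t\le j}k_t(a_t-1)+s_ja_j .
\end{equation}
In each $q_t$, the function $X-\rho W$ is piecewise affine, with its only possible breakpoint at $d_t/(b+1)$. So it suffices to prove $X\ge\rho W$ when every $q_t\in\{0,\,d_t/(b+1),\,1\}$.

If some $q_t=1$, then $s_j=0$, and \eqref{eq:tel} gives $X\ge W\ge\rho W$. Otherwise each minimum in $W$ equals $bq_t$, so $W=b$. Put $d=\sum_{t\le j:\,q_t>0}d_t\le b$. By \eqref{eq:tel},
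\[
W-X=s_ja_j-\sum_{t\le j:\,q_t=0}s_{t-1}d_t\le s_jd
=(b+1)\Big(1-\frac{b+1-d}{b+1}\Big)\prod_{t\le j:\,q_t>0}\Big(1-\frac{d_t}{b+1}\Big).
\]
The last expression uses at most $h$ parts with sum $b+1$, so it is at most $(1-\rho)b$. Hence $X\ge\rho W$.

For the matching bound, order the parts so that $e_h\ge1$. Take the staircase with steps $(b,e_1),\dots,(b,e_{h-1}),(b,b+1)$. It has $O=b$ always, and
\[
\E(Y_h-b)^+=s_{h-1}a_{h-1}=(1-\rho)b .
\]
Force it on $M$ agents as in the proof of Theorem~\ref{thm:main}. The optimum is $Mb$, and every algorithm obtains $Mb-T_b(\bell)\le\rho Mb$.
\end{proof}

\section{Keeping the Population Fixed}
\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
An agent survives a step only if $d\le o$, so staircase loads are at most $hc$. By Lemma~\ref{lem:worst}, so are the entries of $\bell=\bell(\bl,\calP)$. Fix an integer $\delta\ge1$ and write $\hat o=\delta\lfloor o/\delta\rfloor$. By Carath\'eodory's theorem, we may replace the mixture of Lemma~\ref{lem:worst} by a mixture $\lambda$ of $K=O(h(1+c/\delta))$ staircases that preserves:
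\begin{itemize}
\item the $h$ numbers $\E[O\,\ind{\tau=t}]$;
\item the law of $\hat O$;
\item the numbers $\E(Y_h-\gamma)^+$ for all multiples $\gamma$ of $\delta$ in $[0,hc]$.
\end{itemize}

For each staircase $S$ in the support, put $M=n\lambda(S)$ and play the nested response with
\[
\nu_h=\lfloor Ms_h\rfloor,\qquad \nu_{t-1}=\nu_t+\lfloor Mk_t\rfloor,\qquad \sigma_t=\lfloor Mk_t\rfloor\,\hat o_t .
\]
These disjoint groups use at most $n$ agents, and at most $m_t$ resources in round $t$. Bring the count up to $m_t$ with filler resources compatible with all agents.

In hindsight, give $\hat o_t$ resources to each agent retiring in round $t$. We preserved the law of $\hat O$ and rounded all counts down. The resulting vector is therefore entrywise at most a permutation of $\opt(\bl,\calP)$. The fillers make up the difference, which proves the first claim.

In each group we have $Ms_t-(h+1)\le\nu_t\le Ms_t$. Using \eqref{eq:mass},
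\[
\nu_{t-1}d_t-(\nu_{t-1}-\nu_t)-\sigma_t\le Mk_t(o_t+1)-\lfloor Mk_t\rfloor(\hat o_t+1)\le Mk_t(\delta-1)+c+1 .
\]
Thus $D\le M(\delta-1)+h(c+1)$. Similarly, $\sigma_t\ge Mk_to_t-Mk_t(\delta-1)-c$. Compare Lemma~\ref{lem:force} with \eqref{eq:tail}, recalling that $a_j-\gamma\le1$ there. For $\bell'=\bell(\calA',\calP')$, the group contributes at least
\[
M\,\E_S(Y_h-\gamma)^+-2M(\delta-1)-O(hc)
\]
to $T_\gamma(\bell')$. Hence $T_\gamma(\bell')\ge T_\gamma(\bell)-2n(\delta-1)-O(Khc)$ whenever $\gamma$ is a multiple of $\delta$. Rounding any other threshold up to such a multiple lowers $T_\gamma(\bell)$ by at most $n(\delta-1)$ and does not raise $T_\gamma(\bell')$. So for all $\gamma\ge0$,
\[
T_\gamma(\bell')\ge T_\gamma(\bell)-\varepsilon,\qquad \varepsilon=3n(\delta-1)+O\big(h^2c(1+c/\delta)\big).
\]
The choice $\delta=1$ gives $\varepsilon=O(h^2c^2)$. If $h\le\sqrt n$, the choice $\delta=\lceil hc/\sqrt n\rceil$ gives $\varepsilon=O(hc\sqrt n)$. If $h>\sqrt n$, that bound is trivial because $T_\gamma(\bell)\le nc$.

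The $k$ largest entries of a load vector $x$ sum to $\min_{\gamma\ge0}(k\gamma+T_\gamma(x))$. Each such sum for $\bell'$ is thus at least the corresponding sum for $\bell$, minus $\varepsilon$. Moving a unit from the poorest agent with positive load to the richest agent raises each such sum by $1$, unless it already equals $m$. So $\lceil\varepsilon\rceil$ moves suffice.
\end{proof}

\section{No Algorithm is Exactly Optimal in Two Rounds}
Put $u=10^4$, so that $m=330u$. There are five agents throughout. Consider two kinds of outcome.
\begin{itemize}
\item[(I)] Every entry of $\opt$ is at least $60u$. The smallest online load is at most $22u$, and the two smallest sum to at most $49u$.
\item[(II)] Every entry of $\opt$ equals $66u$. The smallest online load is below $22u$, and the largest is at least $93u$.
\end{itemize}
If $(\calA,\calP)$ has one of these outcomes and \eqref{eq:mmo} holds, then $(\calA',\calP')$ has the same kind of outcome. We show that each kind can be avoided, but that no algorithm avoids both.

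\begin{lemma}\label{lem:II}
No two-round adversary produces outcome (II) against \bricklay.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $y$ be the first allocation, and write $\opt=z_1+z_2$ with hindsight bases $z_1,z_2$. By Fact~\ref{fact}, the vector $y+z_2=y-z_1+\opt$ majorizes the final loads. So there are agents $i,j$ with
\[
z_1(i)-y(i)>44u\qquad\text{and}\qquad y(j)-z_1(j)\ge27u .
\]
Since $z_1(i)\le66u$, we have $y(i)<22u$. By Lemma~\ref{lem:chain}, all members of $C(i)$ have load at most $22u$ under $y$. In particular, $j\notin C(i)$. Tightness gives $y(C(i))\ge z_1(i)>y(i)+44u$, so $C(i)$ has at least three members besides $i$. Hence $C(i)=[5]\setminus\{j\}$. Tightness of this set gives $z_1(j)\ge y(j)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:I}
Some deterministic strategy avoids outcome (I) against all two-round adversaries.
\end{lemma}
\begin{proof}
Let $y$ be a basis of the first polymatroid. Call an ordered pair $(i,j)$ of distinct agents \emph{exposed} at $y$ if some basis $z$ satisfies
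\begin{align}
y(i)+(60u-z(i))^+&\le22u,\label{eq:e1}\\
y(i)+y(j)+(60u-z(i))^++(60u-z(j))^+&\le49u.\label{eq:e2}
\end{align}
Suppose we play $y$, follow \bricklay in round $2$, and reach outcome (I) with $\opt=z_1+z_2$. Then $y+z_2$ majorizes the final loads, and $z_2(k)\ge(60u-z_1(k))^+$ for all $k$. So the two smallest entries of $y+z_2$ give an exposed pair. It thus suffices to find a basis with no exposed pair.

Let $y$ be the basis chosen by \bricklay. We may assume that some $(i,j)$ is exposed at $y$, with witness $z$. Put $a=y(i)$ and $b=y(j)$, so $a\le22u$ and $a+b\le49u$. The sets $C(i)$ and $C(i)\cup C(j)$ are tight, so \eqref{eq:e1} and \eqref{eq:e2} give
\[
y\big(C(i)\setminus\{i\}\big)\ge38u,\qquad
y\big((C(i)\cup C(j))\setminus\{i,j\}\big)\ge71u .
\]
Loads are at most $a+1$ on $C(i)$ and at most $b+1$ on $C(j)$. By the first inequality, $C(i)$ has at least two members besides $i$. Three loads of at most $a+2$ cannot sum to $71u$. Hence $b>a+1$, so $j\notin C(i)$. For the same reason, $C(i)$ does not contain all three agents outside $\{i,j\}$.

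So $I=C(i)$ has three members. Its complement $J$ consists of $j$ and one more agent, who must lie in $C(j)$ by the second inequality. Therefore
\[
71u\le y\big([5]\setminus\{i,j\}\big)\le2(a+1)+(b+1)\le71u+3 .
\]
It follows that $a\ge22u-3$ and $b\ge27u-3$, and that each of the other three loads is within $3$ of its upper bound. In summary,
\[
y\ge22u-5\ \text{ on }I,\qquad y\ge27u-5\ \text{ on }J,\qquad r_1(I)=y(I)\le66u+2 .
\]

Let $E$ be the set of pairs $e\in I\times J$ for which some basis $z^e$ gives both agents at least $59.4u$. By \eqref{eq:e2}, we have $(i,j)\in E$. For a distribution $\mu$ on $E$, let $\mu_k$ be the probability that the pair contains agent $k$. Choose $\mu$ to minimize $\sum_k\mu_k^2$. Moving $\mu$ toward a point mass cannot decrease this sum. Hence every $(k,l)\in E$ satisfies
\[
\mu_k+\mu_l\ge\sum_{k'\in I}\mu_{k'}^2+\sum_{l'\in J}\mu_{l'}^2\ge\frac13+\frac12 .
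\]
So $\bar z=\E_{e\sim\mu}z^e$ has $\bar z(k)+\bar z(l)\ge\frac56\cdot59.4u=49.5u$ for all $(k,l)\in E$.

The vector $\lfloor0.99y+0.01\bar z\rfloor$ lies in the polymatroid. Extend it to a basis $y'$. For every pair of agents and every basis $z$, the left side of \eqref{eq:e2} at $y'$ exceeds $49u$:
\begin{itemize}
\item For a pair inside $I$, it is at least $120u-r_1(I)\ge54u-2$.
\item For the pair $J$, it is at least $0.99(54u-10)-2$.
\item For a mixed pair outside $E$, it is at least $0.99(49u-10)-2+0.6u\ge49.11u-12$.
\item For a pair in $E$, it is at least $0.99(49u-10)-2+0.495u\ge49.005u-12$.
\end{itemize}
Thus $y'$ has no exposed pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
In round $1$, present $66u$ resources compatible with everyone and $54u$ compatible with $\{4,5\}$. Let $y$ be the response of $\calA$. By symmetry, assume $y(1)\le y(2)\le y(3)$ and $y(4)\le y(5)$. Then $y(1)\le22u$ and $y(5)\ge27u$.

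Suppose $y(1)=22u$. Then $y(4)+y(5)=54u$, so $y(4)\le27u$. In round $2$, present private resources in the amounts $(0,70,70,0,70)u$. The first round could have been allocated as $(60,0,0,60,0)u$, so outcome (I) occurs. Take $\calA'$ from Lemma~\ref{lem:I}.

Suppose $y(1)<22u$. In round $2$, present private resources in the amounts $(0,66,66,12,66)u$. The first round could have been allocated as $(66,0,0,54,0)u$, so outcome (II) occurs. Take $\calA'=\bl$ and apply Lemma~\ref{lem:II}.
\end{proof}

\noindent{\bf Divisible resources.} The same proof applies to real polymatroids, with \bricklay replaced by \textsc{Water-Filling}, which minimizes the sum of squares over the base polytope. Fact~\ref{fact} holds there as well \cite{Fuj05,BDK26b}. An arbitrarily small exchange in Lemma~\ref{lem:chain} gives the stronger bound $y(j)\le y(i)$ on $C(i)$, and no rounding is needed. So the polymatroid theorem of \cite{BDK26b} also cannot be extended to a fixed number of requests.

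\end{document}
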